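\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Weakly nonlinear analysis in spatially extended systems\\ beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiple scales expansion for dissipative partial differential equations on the line, at a distance $\eps^2$ from an instability, is carried to an order proportional to $1/\eps$ and justified rigorously. The equations may be fully nonlinear and periodically forced. The coefficients follow from a closed recursion, and the $n$th term grows at most like $C^nn!$. Every small solution, whether or not it starts as a modulated pattern, comes within $e^{-c/\eps}$ of the truncated expansion. While it stays small, the amplitude equation predicts it with an error $e^{-c/\eps}$ for times of order $\eps^{-3}$. Earlier theorems give a power of $\eps$ for times of order $\eps^{-2}$. A solvable example shows that the factorial growth, the error and the time scale are optimal up to constants. The result covers soft and hard modes, the Turing--Hopf instability and all strong resonances, including the third order one. For a forced hard mode with Diophantine frequency the error is a stretched exponential.
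\end{abstract}

\section{Introduction}
Near the onset of pattern formation, an extended system is described by a slowly modulated wave whose envelope obeys a Ginzburg--Landau equation \cite{NW}. Just et al.\ \cite{Just} performed the underlying expansion for a general one--dimensional system, autonomous or periodically forced, and obtained closed formulas for the coefficients. Their calculation is formal and ends at third order. They left its asymptotic properties open, suggested a connection with normal form theory, and concluded that the third order strong resonance lies outside the scheme.

There is by now an extensive rigorous theory \cite{SU}. It contains error estimates \cite{CE,Sch94}, the attraction of small solutions to modulated patterns \cite{Eck}, the analyticity of the emerging amplitudes \cite{Sch95}, and global existence \cite{Glob,MS}. Periodic forcing is treated in \cite{UBS}, expansions of any fixed order in \cite{WZ,Rob}, and quasilinear and fully nonlinear equations in \cite{BS}. An exact nonlocal reduced equation was derived in \cite{Mel}, without a justification of its truncation. The error estimates of this theory are powers of $\eps$ on times of order $\eps^{-2}$. Since errors can grow like $e^{C\eps^2t}$, such estimates allow at most a logarithmic extension of that time.

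Exponentially small remainders are known for averaging, normal forms and approximate invariant manifolds \cite{Nei,IL}, and for parabolic equations under rapid forcing \cite{Mat}. Formal calculations for stationary patterns also predict that the effects missed by the expansion are exponentially small \cite{Pom}. To our knowledge no corresponding theorem exists for the Ginzburg--Landau reduction on the line. There are three obstacles. The spectrum has no gap, the $n$th correction contains $n+2$ derivatives, and general initial data are neither analytic nor slowly modulated.

We prove such a theorem here. Optimal truncation is borrowed from \cite{Nei,IL}, its combination with a Fourier cutoff from \cite{Mat}, and mode filters from \cite{Sch94}. The main new steps are a factorial bound for the expansion and an estimate showing that the truncated series loses no derivatives. The latter makes up for the missing gap.

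Section \ref{s2} states the result and can be read alone. Section \ref{s3} derives the amplitude equation and bounds its terms. Sections \ref{s4} and \ref{s5} prove approximation and attraction, and section \ref{s6} discusses the individual instabilities. The appendices contain auxiliary estimates and the example which shows optimality.

\section{Notation and Result}\label{s2}
We consider a real vector field $\Phi(x,t)$, $x\in\mathbb R$, obeying
\begin{equation}\label{eq}
\pr_t\Phi=L(-i\pr_x,t)\Phi+f(t,\eps^2,\Phi,\pr_x\Phi,\dots,\pr_x^m\Phi).
\end{equation}
Let $U(k;t,t')$ be the evolution matrix of $\dot u=L(k,t)u$. Fix $\psi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\psi(k-n)=1$, and put $\square_n=\psi(-i\pr_x-n)$ and $\langle n\rangle=1+|n|$. Fields are measured in the modulation space norm (cf.\ \cite{Sj})
\[
\|\Phi\|=\sum_n\langle n\rangle^m\|\square_n\Phi\|_{L^\infty},\qquad
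c\|\Phi\|_{C_b^m}\le\|\Phi\|\le C\|\Phi\|_{C_b^{m+2}} .
\]
No decay or periodicity in $x$ is required. We make four assumptions.

\medskip\noindent
{\bf (H1)} $L$ is a real matrix differential operator. Its coefficients and $f$ are continuous and $p$--periodic in $t$. In its other arguments $f$ is holomorphic and bounded on a fixed neighbourhood of the origin. It vanishes for $\Phi=0$, and at $\eps=0$ it is at least quadratic in $\Phi$ and its derivatives.

\medskip\noindent
{\bf (H2)} The eigenvalues of $M(k)=U(k;p,0)$, $k\in\mathbb R$, lie in the open unit disc, except for finitely many algebraically simple eigenvalues $z_l$ of $M(q_l)$ with $|z_l|=1$. In a suitable unit of length all $q_l$ are integers. The critical branches satisfy
\[
z_l(k)=z_l\exp\big(p\,[\,iv_0(k-q_l)-D_l(k-q_l)^2+O(|k-q_l|^3)]\big),\qquad \Re D_l>0,
\]
with a common real velocity $v_0$.

\medskip\noindent
{\bf (H3)} Short waves are damped. For some $\gamma>0$, all large $|n|$ and all $t\ge t'$,
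\[
\|\square_nU(-i\pr_x;t,t')\|_{L^\infty\to L^\infty}\le Ce^{-\gamma\langle n\rangle^m(t-t')} .
\]
The order of $L$ is at most $m$, unless all $q_l$ vanish.

\medskip\noindent
{\bf (H4)} Regard the pairs $g_l=(q_l,z_l)$ as elements of the group $\mathbb Z\times S^1$. There is $\tau\ge0$ such that $|z-z_l|\ge cn^{-\tau}$ whenever $(q_l,z)\ne g_l$ is a product of at most $n$ critical pairs.

\medskip
Assumption (H3) holds for every parabolic system of order $m$, and for the Maxwell--Bloch equations used as an example in \cite{Just} (appendix \ref{aB}). Assumption (H4) holds with $\tau=0$ for every instability considered in \cite{Just}, except the forced hard mode with an irrational frequency ratio (section \ref{s6}). We replace $x$ by $x+v_0t$, so that $v_0=0$ from now on.

Put $\beta=1$ if no relation $g_{l'}g_{l''}=g_l$ holds, and $\beta=2$ otherwise. Let $X=\eps x$, and let $A=(A_l)$ be the vector of amplitudes of the critical Floquet modes $\phi_l=e^{iq_lx}u_l(t)$. The recursion (\ref{rec}) below defines polynomials $\Psi_n(A)$ and $F_n(A)$ in $A$ and its $X$--derivatives. The coefficients of $\Psi_n$ depend on $(x,t)$, and those of $F_n$ are constants. One has $\Psi_0=\sum_l\phi_lA_l$. For a single mode without strong resonance,
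\begin{equation}\label{GL}
F_0(A)=D\pr_X^2A+\eta A+\Gamma|A|^2A
\end{equation}
is the Ginzburg--Landau expression of \cite{Just}.

Fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let $\chi_N=\chi(-i\pr_X/N)$. The approximate field and the amplitude equation of order $N$ are
\begin{align}
\Theta_t(A)(x)&=\eps^\beta\sum_{n=0}^N\eps^n\Psi_n(A)(x,t,X)\Big|_{X=\eps x},\label{theta}\\
\pr_TA&=F^\eps(A):=F_0(A)+\chi_N\sum_{n=1}^N\eps^nF_n(A).\label{amp}
\end{align}
The filter $\chi_N$ makes (\ref{amp}) well posed. We write $|a|_r$ for the supremum of a holomorphic function on the strip $|\Im X|<r$, and $|a|_0$ for its supremum on the real axis.

\medskip\noindent
{\bf Theorem.} {\it Assume (H1)--(H4), put $s=1+\tau$, and let $R\ge1$. There are positive constants $\nu,\rho,R_1,T_1,c,C$ such that the following holds for all small $\eps>0$, with
\[
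N=\lfloor(\nu/\eps)^{1/s}\rfloor .
\]
\begin{enumerate}
\item[(i)] \emph{Growth.} If $|a|_\rho\le R_1$, then for every $n$ the functions $\Psi_n(a)$ and $F_n(a)$ are bounded on the real axis by $C^{n+1}n!^s$.
\item[(ii)] \emph{Attraction.} Every solution with $\|\Phi(0)\|\le R\eps^\beta$ exists up to $t_1=p\lfloor T_1\eps^{-2}\rfloor$, and there is an amplitude $a$ with
\begin{equation}\label{near}
|a|_\rho\le R_1,\qquad \|\Phi(t_1)-\Theta_{t_1}(a)\|\le e^{-cN}.
\end{equation}
\item[(iii)] \emph{Approximation.} Suppose that (\ref{near}) holds at some $t_1\in p\mathbb Z$. Let $A$ solve (\ref{amp}) with $A(0)=a$, and put $T=\eps^2(t-t_1)$. Then both solutions exist and
\begin{equation}\label{main}
\|\Phi(t)-\Theta_t(A(T))\|\le Ce^{CT-cN},\qquad 0\le T\le\frac{cN}{2C},
\end{equation}
for as long as at least one of the bounds $\|\Phi(t)\|\le R\eps^\beta$ and $|A(T)|_0\le R$ holds.
\end{enumerate}}

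For $\tau=0$ the error in (\ref{main}) is at most $e^{-c'/\eps}$ on a time interval of length $c'\eps^{-3}$. Appendix \ref{aD} shows that in this case only the constants in (i) and (iii) can be improved, whatever order of truncation is used. Part (ii) can be started at any multiple of $p$. A solution which stays small therefore stays exponentially close to the family (\ref{theta}) for all later times.

The proof applies equally to complex fields. Real fields correspond to conjugate modes having conjugate amplitudes, and every step preserves this relation.

\section{Derivation of the Amplitude Equation to All Orders}\label{s3}
Let $g=(q,z)$ belong to the group generated by the $g_l$. A harmonic of type $g$ is a function $e^{iqx}w_g(t)$ with $w_g$ continuous and $w_g(t+p)=zw_g(t)$. Its length is the least number of factors $g_l$ needed to write $g$. For $\mu=0$ or $m$, let $Y^\mu$ be the space of sums of harmonics with norm $\sum_g\langle q\rangle^{\mu+2}\sup_t|w_g|$. This norm is submultiplicative.

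Put $\cD=\pr_t-L(-i\pr_x,t)$ and $\phi A=\sum_l\phi_lA_l$. Appendix \ref{aA} gives explicit operators $P$ and $\cG$ with
\begin{equation}\label{PG}
P\phi=1,\quad P\cD=0,\quad \cD\cG=\cG\cD=1-\phi P,\quad P\cG=0,\quad\cG\phi=0 .
\end{equation}
Here $Pw=0$ is the secular condition. On harmonics of length at most $n$, the map $\cG:Y^0\to Y^m$ has norm at most $Cn^\tau$.

The ansatz $\Phi=\eps^\beta W(x,t,X,T)$ solves (\ref{eq}) if
\begin{align}
\cD W+\eps^2\pr_TW=\cH[W]:={}&[L(-i\pr_x-i\eps\pr_X,t)-L(-i\pr_x,t)]W\nonumber\\
&+\eps^{-\beta}f\big(t,\eps^2,\eps^\beta W,\dots,\eps^\beta(\pr_x+\eps\pr_X)^mW\big).\label{lift}
\end{align}
As in normal form theory \cite{CS}, we expand both $W=\sum\eps^n\Psi_n(A)$ and $\pr_TA=\sum\eps^nF_n(A)$, with $\Psi_0=\phi A$ and $P\Psi_n=0$ for $n\ge1$. Let $\cH_n$ be the coefficient of $\eps^n$ in $\cH[W]$. It involves only $\Psi_0,\dots,\Psi_{n-1}$.

At first order the secular condition $P\cH_1=0$ holds automatically. The linear part of $P\cH_1$ is proportional to $v_0=0$. A quadratic part occurs in $\cH_1$ only for $\beta=1$, and then it contains no critical harmonic. The remaining conditions are
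\begin{equation}\label{rec}
F_{n-2}=P\cH_n\quad(n\ge2),\qquad
\Psi_n=\cG\Big(\cH_n-\sum_{j=1}^{n-2}\Psi_j'(A)F_{n-2-j}(A)\Big)\quad(n\ge1),
\end{equation}
where the prime denotes the derivative with respect to $A$. Each coefficient is thus given by finitely many integrations over one period. The case $F_0=P\cH_2$ is the calculation of \cite{Just}.

Consider a monomial of degree $j$ in $A$ which has $d$ derivatives in total and stems from $e$ powers of the parameter $\eps^2$ in $f$. By induction, $\beta(j-1)+d+2e$ equals $n$ in $\Psi_n$ and $n+2$ in $F_n$. Moreover, a monomial in $A_{l_1},\dots,A_{l_j}$ enters the $l$th component of $F_n$ only if $g_{l_1}\cdots g_{l_j}=g_l$. For $\beta=1$ this excludes $j=2$. Consequently
\begin{equation}\label{split}
F_n(A)=\Lambda_n\pr_X^{n+2}A+\tilde F_n(A),
\end{equation}
where $\Lambda_n$ is diagonal, and every monomial of $\tilde F_n$ and of $\Psi_n$ has at most $n$ derivatives. For $f=0$ and $A_l=e^{iKX}$, the recursion is the perturbation series of the simple Floquet exponent at $k=q_l+\eps K$. Hence $\Lambda_0={\rm diag}(D_l)$ and $|\Lambda_n|\le C^{n+1}$.

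\medskip\noindent
{\bf Lemma 1.} {\it For every $R'$ there is $C_*$ with the following property. If $0<h\le1$, and $a$ is holomorphic and bounded by $R'$ on $|X-X_0|<h$, then
\begin{equation}\label{gev}
\|\Psi_n(a)(X_0)\|_{Y^m}+|\tilde F_n(a)(X_0)|\le C_*^{n+1}n!^s\,h^{-n}.
\end{equation}
The same bound holds for the Lipschitz constants of these maps, with respect to the supremum norm on the disc.}

\medskip\noindent
{\it Proof.} First let $h=1$ and $X_0=0$. We use formal norms of the kind introduced in \cite{BK}. For a formal series $W=\sum W_{n\alpha\kappa}\,\eps^nX^\alpha T^\kappa/(\alpha!\,\kappa!)$ which is divisible by $\eps^j$, put
\[
[W]_j=\sum_{n\ge j,\ \alpha,\kappa\ge0}\frac{\delta^n\,2^{-\alpha}\sigma^\kappa}{(n+\alpha+2\kappa)!\,(n-j)!^\tau}\,\|W_{n\alpha\kappa}\| .
\]
The numbers $\delta,\sigma>0$ are chosen below. The Leibniz rule and the inequality $\binom{\alpha}{\alpha'}\binom{\kappa}{\kappa'}\le\binom{n+\alpha+2\kappa}{n'+\alpha'+2\kappa'}$ give $[VW]_{j+j'}\le[V]_j[W]_{j'}$. Shifting indices gives
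\begin{gather*}
[W]_j\le[W]_{j+1},\qquad[\eps W]_{j+1}\le\delta[W]_j,\qquad[\eps\pr_XW]_{j+1}\le2\delta[W]_j,\\
[\eps^2\pr_TW]_{j+2}\le\frac{\delta^2}{\sigma}[W]_j,\qquad
\Big[\eps^{-2}\int_0^TW\Big]_0=\frac{\sigma}{\delta^2}[W]_2 .
\end{gather*}
We only use series whose coefficient of $\eps^n$ contains harmonics of length at most $n+1$. This class is preserved by $\cH$, and in it $[\cG W]_1\le C[W]_2$.

Write $W=\phi A+Z$ with $PZ=0$, and put $\cK=\cH[\phi A+Z]-\eps\cH_1(A)$. Equation (\ref{lift}) with $A|_{T=0}=a$ becomes
\begin{equation}\label{fix}
A=a+\eps^{-2}\int_0^TP\cK,\qquad Z=\eps\cG\cH_1(A)+\cG(\cK-\eps^2\pr_TZ).
\end{equation}
We measure $Z$ in $Y^m$ and $\cK$ in $Y^0$. Cauchy's inequality gives $[a]_0\le2R'$. Since $\cH_1$ has length at most two, $[A]_0\le3R'$ implies $[\eps\cG\cH_1(A)]_1\le K_1\delta$. Consider the set
\[
[A]_0\le3R',\qquad[Z]_1\le2K_1\delta .
\]
Every term of $\cK$ carries either at least two factors $\eps$ or $\eps\pr_X$, or one such factor and a factor $Z$. The first line of (\ref{lift}) is a polynomial in $\eps\pr_X$ whose coefficients map $Y^m$ to $Y^0$, by (H3). The Taylor series of $f$ converges in our norms because its arguments are $O(\delta)$. Thus $[\cK]_2\le K_2\delta^2$ for small $\delta$, where $K_1$ and $K_2$ do not depend on $\delta$ or $\sigma$. The right hand sides of (\ref{fix}) are therefore bounded by
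\[
2R'+CK_2\sigma\qquad\text{and}\qquad K_1\delta+C(K_2\delta^2+2K_1\delta^3/\sigma).
\]
Choosing first $\sigma$ and then $\delta$ small makes the set invariant.

Order the coefficients lexicographically by $(n+2\kappa,n)$. Then (\ref{fix}) expresses each coefficient by finitely many earlier ones. So it has a unique formal solution, and each coefficient of the iterates starting at $(a,0)$ is eventually constant. By Fatou's lemma the solution lies in the invariant set.

The formal solution of $\pr_TA=\sum\eps^nF_n(A)$, $A|_{T=0}=a$, together with $Z=\sum_{n\ge1}\eps^n\Psi_n(A)$, also solves (\ref{fix}). Hence $\Psi_n(a)(0)=Z_{n00}$ for $n\ge1$, and $F_n(a)(0)=A_{n01}$. Both are bounded by $C^{n+1}n!^s$.

For general $h$, apply this to $a(X_0+\zeta X)$ with $|\zeta|=h$. The part with $d$ derivatives is multiplied by $\zeta^d$. By Cauchy's inequality in $\zeta$, it is bounded by $C^{n+1}n!^sh^{-d}$. Summing over $d\le n$ gives (\ref{gev}). The Lipschitz bound follows from (\ref{gev}) for the radius $2R'$ and Cauchy's inequality in $a$. \hfill$\Box$

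\section{Estimate of the Error}\label{s4}
From now on $C$ and $c$ denote positive constants independent of $\eps$, $n$, time and the data. In bounds of the form $C\nu$, the constant is also independent of $\nu$. Powers of $1/\eps$ are absorbed in $O(e^{-cN})$ by decreasing $c$.

\paragraph{The period map}
Let $S$ be the time $p$ map of (\ref{eq}), let $M=M(-i\pr_x)$, and let $\Delta\Phi(x)=\Phi(x+2\pi)-\Phi(x)$. Since $\Delta$ annihilates all carrier waves, it measures the modulation. Put
\[
\|\Phi\|_{(j)}=\sum_{n\ge0}\frac{(\eps j)^n}{n!}\|\Delta^n\Phi\| .
\]
The following lemma is proved in appendix \ref{aC}. Its second part is a version of the analyticity result of \cite{Sch95}.

\medskip\noindent
{\bf Lemma 2.} {\it There is $C_1\ge1$, and for every $R'$ there is $T'\in(0,1]$, such that the following holds for small $\eps$ and $0\le j\le J\le T'\eps^{-2}$. Let $\Phi_{j+1}=S(\Phi_j)$.
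\begin{enumerate}
\item[(a)] If $\|\Phi'_{j+1}-S(\Phi'_j)\|\le\xi$, and both sequences are bounded by $R'\eps^\beta$ up to the index $J$, then $\|\Phi_j-\Phi_j'\|\le C_1(\|\Phi_0-\Phi_0'\|+J\xi)$.
\item[(b)] If $\|\Phi_0\|\le R'\eps^\beta$, then the orbit exists and $\|\Phi_j\|_{(j)}\le C_1\|\Phi_0\|$.
\end{enumerate}}

To read off amplitudes at time $jp$, we use the adjoint modes $v_l$ of appendix \ref{aA} and the filter $\chi^0(k)=\chi(k/k_0)$, with $k_0\le1/20$ small and fixed:
\[
(\cP_j\Phi)_l(X)=\eps^{-\beta}\big[\chi^0(-i\pr_x)\big(e^{-iq_lx}v_l(jp)\Phi\big)\big](X/\eps).
\]
On the support of $\chi^0$, the operator $\pr_x$ equals $\Delta$ times the bounded multiplier $\chi^0(k/2)\,ik/(e^{2\pi ik}-1)$. Also $\Delta$ commutes with $e^{-iq_lx}$. Thus $|\pr_X^n\cP_j\Phi|_0\le C_2\eps^{-\beta}(C_2/\eps)^n\|\Delta^n\Phi\|$ for some $C_2\ge1$, and Taylor's formula gives
\begin{equation}\label{read}
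|\cP_j\Phi|_0\le C_2\eps^{-\beta}\|\Phi\|,\qquad
|\cP_j\Phi|_r\le C_2\eps^{-\beta}\|\Phi\|_{(j)}\quad\text{for } r\le\eps^2j/C_2 .
\end{equation}

\paragraph{Choice of constants}
The constants $C_1$, $C_2$, and $C_0\ge1$ from (\ref{heat}) below, depend only on the system. Let $T_1$ be the time $T'$ of Lemma 2 for $R'=R$, and put
\[
R_1=2C_0(C_1C_2R+2),\qquad R_2=2C_0R_1 .
\]
The polynomial $\tilde F_0$ contains no derivatives. Let $\ell$ be its Lipschitz constant on the ball of radius $R_2$, and put
\[
T_2=\frac1{4C_0(\ell+1)},\qquad\rho=\min\Big\{1,\sqrt{T_2},\frac{T_1}{3C_2}\Big\}.
\]
After this we take $\nu$ small, and finally $\eps$ small.

\paragraph{No loss of derivatives}
For $1\le n\le N$ we apply Lemma 1 with the radius $h_n=n\rho/(2N)$. Since $\eps^nn!^sh_n^{-n}\le(2\eps N^s/\rho)^n$ and $\eps N^s\le\nu$, we get
\begin{equation}\label{key}
\eps^n|\Psi_n(a)-\Psi_n(a')|_r+\eps^n|\tilde F_n(a)-\tilde F_n(a')|_r\le(C\nu)^n|a-a'|_{r+h_n}
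\end{equation}
whenever $a$ and $a'$ are bounded by $R_2$ on the wider strip. The lost width $h_n$ can be recovered at a cost of only $C^n$, in two ways.

The first uses the filter. By appendix \ref{aB},
\begin{equation}\label{filt}
|\chi_Nb|_{r+h}\le Ce^{2Nh}|b|_r,\qquad|(1-\chi_N)b|_r\le Ce^{-cNh}|b|_{r+h}.
\end{equation}
Since $e^{2Nh_n}\le e^n$, it follows that for every $r\ge\rho$
\begin{equation}\label{lip}
\chi_N\sum_{n=1}^N\eps^n\tilde F_n\ \text{ and }\ \chi_N\sum_{n=1}^N\eps^n\Psi_n\ \text{ have Lipschitz constant $\le C\nu$ on }\{|a|_r\le R_2\},
\end{equation}
with values measured on the same strip. Both maps vanish at $a=0$.

The second way uses the three lines theorem. Let $|a|_\rho,|a'|_\rho\le R_2$ and $\vartheta=|a-a'|_0+e^{-N}$. For $r\le\rho$,
\[
|a-a'|_r\le\vartheta^{1-r/\rho}(2R_2)^{r/\rho}\le C\vartheta e^{Nr/\rho}.
\]
Take $r=\eps$ and $r=\eps+h_n$, and recall that $N\eps\le\nu$. With (\ref{key}) we obtain
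\begin{equation}\label{lip0}
|a-a'|_\eps\le C\vartheta,\qquad\sum_{n=1}^N\eps^n|\Psi_n(a)-\Psi_n(a')|_\eps\le C\nu\vartheta .
\end{equation}
By Cauchy's inequality, a bound in $Y^\mu$ on the strip of width $\eps$ controls the $C_b^{\mu+2}$ norm after the substitution $X=\eps x$. Therefore
\begin{equation}\label{liptheta}
\|\Theta_t(a)-\Theta_t(a')\|\le C\eps^\beta(|a-a'|_0+e^{-N}).
\end{equation}

\paragraph{Recovering the amplitude}
Let $\pi_j(a)_l$ be $v_l(jp)$ times the coefficient of $e^{iq_lx}$ in $\sum_{n=1}^N\eps^n\Psi_n(a)$ at $t=jp$. For $|a|_\rho\le R_2$ we have on the real axis
\begin{equation}\label{PT}
\cP_j\Theta_{jp}(a)=a+\pi_j(a)+O(e^{-cN}).
\end{equation}
Indeed, by (\ref{key}) and (\ref{filt}), applying $\chi_N$ to the sum in (\ref{theta}) changes it by $O(e^{-cN})$. Each harmonic then has an envelope with spectrum in $|k|\le2N\eps\le k_0$, so $\chi^0$ selects exactly the harmonics with $q=q_l$. Finally $v_lu_{l'}=\delta_{ll'}$ when $q_l=q_{l'}$.

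By (\ref{lip0}), $|\pi_j(a)-\pi_j(a')|_0\le C\nu\vartheta$. For small $\nu$ this gives $|\pi_j(a)|_0\le1$. Together with (\ref{liptheta}) and (\ref{PT}) it also gives
\begin{equation}\label{inv}
\|\Theta_{jp}(a)-\Theta_{jp}(a')\|\le C\eps^\beta\big|\cP_j\big(\Theta_{jp}(a)-\Theta_{jp}(a')\big)\big|_0+O(e^{-cN}).
\end{equation}

\paragraph{Solutions of the amplitude equation}
The terms $\Lambda_n$ in (\ref{amp}) form a diagonal multiplier $\Lambda$ with entries $-K^2d_l(K)$, where
\[
d_l(K)=D_l+\chi(K/N)\sum_{n=1}^N(\Lambda_n)_{ll}(i\eps K)^n,\qquad|d_l-D_l|+|Kd_l'|\le C\nu .
\]
Apply the multiplier bound (\ref{CB}) to $\exp(-TK^2d_l(K)-Ky)$ with $|y|\le\sqrt T$. For small $\nu$ this gives
\begin{equation}\label{heat}
|e^{T\Lambda}b|_{r+\sqrt T}\le C_0|b|_r .
\end{equation}
By (\ref{lip}), $F^\eps-\Lambda$ has Lipschitz constant at most $\ell+1$ on $\{|a|_r\le R_2\}$, for every $r\ge\rho$. Since the square root is subadditive, the Duhamel map is a contraction in the norm $\sup_{T\le2T_2}|A(T)|_{\rho+\sqrt T}$. So for $|a|_\rho\le R_1$ there is a solution with
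\begin{equation}\label{loc}
|A(T)|_{\rho+\sqrt T}\le R_2,\qquad0\le T\le2T_2 .
\end{equation}
For $T\ge T_2$ the width is at least $2\rho$. The inequality $|A|_\rho^2\le|A|_0|A|_{2\rho}$ then yields
\begin{equation}\label{restart}
|A(T)|_0\le\frac{R_1}{2C_0}\ \Longrightarrow\ |A(T)|_\rho\le R_1\qquad(T_2\le T\le2T_2).
\end{equation}
Thus a solution which stays bounded on the real axis keeps its analyticity indefinitely.

\paragraph{The residual}
Let $|a|_\rho\le R_2$. Keep $N$ fixed, and for complex $|\zeta|\le3\eps$ put
\[
\Psi^\zeta=\sum_{n\le N}\zeta^n\Psi_n(a),\qquad\hat F^\zeta=\sum_{n\le N}\zeta^nF_n(a).
\]
By Lemma 1 with $h=\rho/8$ and by (\ref{split}), these sums and $(\Psi^\zeta)'$ are dominated by geometric series of ratio $C\nu$. Hence $\cH[\Psi^\zeta]-\zeta^2(\Psi^\zeta)'\hat F^\zeta$, with $\zeta$ in place of $\eps$ in $\cH$, is holomorphic in $\zeta$ and bounded in $Y^0$ on the strip of width $\rho/2$.

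By (\ref{rec}), its Taylor polynomial of degree $N$ is $\cD\Psi^\zeta$. At $\zeta=\eps$ the Taylor remainder is at most $C3^{-N}$. Replacing $\hat F^\eps$ by $F^\eps$ adds $O(e^{-cN})$, by (\ref{filt}). So as long as (\ref{loc}) applies, $\Theta_t(A(T))$ solves (\ref{eq}) up to a forcing of size $O(e^{-cN})$ in $C_b^2$. By appendix \ref{aC}, its values at multiples of $p$ obey the hypothesis of Lemma 2(a) with $\xi=O(e^{-cN})$.

\paragraph{Proof of (i) and (iii)}
Part (i) follows from Lemma 1 and (\ref{split}). For (iii), divide the $T$--axis into consecutive intervals with lengths between $T_2$ and $2T_2$ and endpoints in $\eps^2p\mathbb Z$.

Suppose that $|A|_\rho\le R_1$ at the beginning of an interval. Then (\ref{loc}) holds on it, and $\|\Theta_t(A)\|\le C\eps^\beta$. While the error is below $\eps^\beta$, the next iterate of $\Phi$ exists and is bounded by $R'\eps^\beta$ for a fixed $R'$. So Lemma 2(a) applies step by step. Using it a bounded number of times, we find that during the interval the error is multiplied by at most a constant and increased by $O(e^{-cN})$.

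This gives the bound (\ref{main}) on the interval, and that bound is much smaller than $\eps^\beta$. At the end of the interval, either $|A|_0\le R$, or $\|\Phi\|\le R\eps^\beta$. In the second case (\ref{read}) and (\ref{PT}) give $|A|_0\le C_2R+2$. In both cases (\ref{restart}) applies, and the argument continues on the next interval. Times between multiples of $p$ are covered by appendix \ref{aC}.

\section{Attraction of Small Solutions}\label{s5}
We turn to part (ii). Put $\Phi_j=\Phi(jp)$ and $J_1=\lfloor T_1\eps^{-2}\rfloor$. By Lemma 2(b) and (\ref{read}),
\[
|\cP_j\Phi_j|_\rho\le C_1C_2R\qquad(J_1/2\le j\le J_1).
\]
For these $j$ we define $a_j$ by
\begin{equation}\label{aj}
a_j+\chi_N\pi_j(a_j)=\cP_j\Phi_j .
\end{equation}
By (\ref{lip}) and the contraction principle, there is a solution with $|a_j-\cP_j\Phi_j|_\rho\le1$. In particular $|a_j|_\rho\le R_1$. Consider the deviation $V_j=\Phi_j-\Theta_{jp}(a_j)$. It is $O(\eps^\beta)$, and (\ref{filt}), (\ref{PT}) and (\ref{aj}) show that
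\begin{equation}\label{PV}
|\cP_jV_j|_0=O(e^{-cN}).
\end{equation}

We claim that $V_j$ contracts over a fixed number $J$ of periods. Let $a'$ be the solution of (\ref{amp}) at $T=\eps^2pJ$ with initial value $a_j$, and put $V'=\Phi_{j+J}-\Theta_{(j+J)p}(a')$. The Lipschitz constant of $S-M$ is $O(\eps)$ on the fields involved, and the residual is exponentially small. Hence
\[
\|V'-M^JV_j\|\le C_J(\eps\|V_j\|+e^{-cN}).
\]
Appendix \ref{aB} shows that for every field $V$
\begin{equation}\label{dec}
\|M^JV\|\le CJ^{-1/2}\|V\|+C\eps^\beta|\cP_jV|_0 .
\end{equation}
With (\ref{PV}) this gives $\|V'\|\le(CJ^{-1/2}+C_J\eps)\|V_j\|+C_Je^{-cN}$.

It remains to pass from $a'$ to $a_{j+J}$. We have
\[
V'-V_{j+J}=\Theta_{(j+J)p}(a_{j+J})-\Theta_{(j+J)p}(a').
\]
By (\ref{inv}), (\ref{read}) and (\ref{PV}), the norm of this difference is at most $C\|V'\|+O(e^{-cN})$, with $C$ independent of $J$. Choosing $J$ large and then $\eps$ small, we arrive at
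\[
\|V_{j+J}\|\le\tfrac12\|V_j\|+O(e^{-cN}).
\]
Since $NJ\le J_1/2$ for small $\eps$, we can iterate this $N$ times, ending at $j=J_1$. The result is $\|V_{J_1}\|=O(e^{-cN})$. After decreasing $c$, this is (\ref{near}) with $a=a_{J_1}$, and the theorem is proved.

\section{Discussion}\label{s6}
Assumption (H4) holds with $\tau=0$ whenever the group generated by the $g_l$ has only finitely many elements with $q=0$. We now go through the instabilities of \cite{Just}.

\paragraph{Soft and Hard Modes}
If the critical wavenumber does not vanish, the group is $\{(j,z^j):j\in\mathbb Z\}$. So $\tau=0$ and $\beta=1$, for any frequency and with or without forcing. For an autonomous hard mode with frequency $\omega_c$ the period is at our disposal, and $p=2\pi/(5|\omega_c|)$ again gives $\tau=0$ and $\beta=1$. In the autonomous case all coefficients of $\Psi_n$ are pure exponentials in $t$, so $P$ selects exact frequencies. In both cases (\ref{amp}) is invariant under $A\to e^{i\varphi}A$. The effects which break this symmetry \cite{Pom} are therefore at most exponentially small, for time--dependent solutions as well as for stationary ones.

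\paragraph{Supercritical Instabilities}
If $\Re\Gamma<0$ in (\ref{GL}), small solutions stay $O(\eps)$ forever, so the proviso in (iii) is met after enlarging $R$. We follow the argument of \cite{Glob} and use this known fact \cite{Col,MS}. There is $R_a$ such that solutions of $\pr_TA=F_0(A)$ with $|A(0)|_0\le R'$ stay bounded by some $R''(R')$, and obey $|A|_0\le R_a$ after a time $T_a(R')$.

For $|a|_\rho\le R_2$, Lemma 1 gives $|F^\eps(a)-F_0(a)|_0=O(\eps)$ and $\|\Theta_t(a)\|\le C_3\eps|a|_0+O(\eps^2)$, where $C_3$ depends only on the system. Let $\|\Phi(0)\|\le R_0\eps$ with $R_0\ge C_3(R_a+1)+1$. The amplitude of section \ref{s5} obeys $|a|_0\le R':=C_1C_2R_0+1$. Apply the theorem with $R=R_0+R''(R')+1$. By Gronwall's inequality, $A$ stays within $O(\eps)$ of a Ginzburg--Landau solution up to $T=T_a+1$. So $\Phi$ returns to the ball of radius $R_0\eps$ at a multiple of $p$, and the argument repeats.

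\paragraph{Turing--Hopf Instability}
Reflection symmetry gives $v_0=0$. With $p=2\pi/(5|\omega_c|)$ the critical pairs are $(\pm1,1)$ and $(0,e^{\pm2\pi i/5})$. Hence $\tau=0$ and $\beta=1$, and $F_0$ is the pair of coupled Ginzburg--Landau equations of \cite{Just}.

\paragraph{Forced Hard Modes and Strong Resonances}
Here the critical pairs are $(0,e^{\pm2\pi i\theta})$. Every rational $\theta$ gives $\tau=0$. This includes the flip $\theta=1/2$ and the quartic resonance $\theta=1/4$, both with $\beta=1$. Almost every irrational $\theta$ satisfies (H4) with any $\tau>1$. The error is then $\exp(-c\eps^{-1/(1+\tau)})$, which we do not claim to be optimal.

The cubic resonance $\theta=1/3$ has $\beta=2$, and
\[
F_0(A)=D\pr_X^2A+\eta A+\alpha\bar A^2 .
\]
The term $|A|^2A$ appears in $F_2$. In \cite{Just} this case was judged untreatable, because the quadratic equation has unbounded solutions and combining terms of different orders seemed uncontrolled. The theorem controls that combination, with an error $e^{-c/\eps}$, as long as $A$ is bounded. Growth of $A$ to any fixed size within the time range of (\ref{main}) is thus shared by the true solution. The theorem does not describe the motion after $\Phi$ has left the region of size $\eps^2$.

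\section{Conclusion}
The multiple scales expansion on the line has the asymptotic properties familiar from normal forms of analytic ordinary differential equations. It may diverge, but its optimal truncation captures every small solution with exponential accuracy. Without small divisors this lengthens the time of prediction from $\eps^{-2}$ to $\eps^{-3}$, and no order of truncation does better in general.

We have not optimised the constant in the exponent. We have also not treated integral operators, which the formal calculation of \cite{Just} admits, or Liouville frequencies, or critical modes with different group velocities.

\appendix
\section{Secular Condition}\label{aA}
Choose right and left eigenvectors $u_l(0)$ and $v_l(0)$ of $M(q_l)$ for $z_l$, with $v_l(0)u_l(0)=1$. Put $u_l(t)=U(q_l;t,0)u_l(0)$ and $v_l(t)=v_l(0)U(q_l;t,0)^{-1}$, and define
\[
(Pw)_l=\frac1p\int_0^pv_l(t)\,w_{g_l}(t)\,dt .
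\]
First order perturbation theory gives $p^{-1}\int_0^pv_l\,\pr_kL(q_l,t)\,u_l\,dt=iv_0$.

For a noncritical type $g=(q,z)$, the unique solution of $\cD u=w$ is
\[
(\cG w)_g(t)=U(q;t,0)\,(z-M(q))^{-1}\int_0^pU(q;p,t')w_g(t')\,dt'+\int_0^tU(q;t,t')w_g(t')\,dt' .
\]
For $g=g_l$, first replace $w_g$ by $w_g-u_l(Pw)_l$. The integral over the period is then annihilated by $v_l(0)$, so the inverse can be taken on the complementary spectral subspace. Finally add the multiple of $u_l$ which makes $P\cG w=0$. This gives (\ref{PG}).

Applying (H3) to $e^{iqx}$ gives $|U(q;t,t')|\le Ce^{-\gamma\langle q\rangle^m(t-t')}$ for large integers $|q|$. For those $q$ the inverse is uniformly bounded, and the integrals gain a factor $\langle q\rangle^{-m}$. Finitely many $q$ remain. For them the only poles of the inverse on the unit circle are the simple poles $z_l$. So (H4) gives the bound $Cn^\tau$.

\section{Linear Estimates}\label{aB}
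A Fourier multiplier $\omega$ has a kernel whose $L^1$ norm is at most
\begin{equation}\label{CB}
C\|\omega\|_{L^2}^{1/2}\|\omega'\|_{L^2}^{1/2},
\end{equation}
by the Cauchy--Schwarz inequality and Plancherel's theorem. This quantity is invariant under dilations. It bounds the operator in each of our translation invariant norms.

\paragraph{Filters}
The first bound in (\ref{filt}) is (\ref{CB}) for $\chi(K/N)e^{-Ky}$ with $|y|\le h$. For the second, put $\omega(K)=(1-\chi(2K))/K^2$. Then
\[
1-\chi_N=(1-\chi_N)\big[-N^{-2}\omega(-i\pr_X/N)\big]^j\pr_X^{2j}.
\]
Cauchy's inequality bounds this by $C(Cj/(Nh))^{2j}$ from width $r+h$ to width $r$. Take $j=\lfloor Nh/(eC)\rfloor$.

\paragraph{The linear flow}
Let $\Pi_l(k)$ be the eigenprojection for $z_l(k)$. Put
\[
E_l(k)=\chi^0(k-q_l)\Pi_l(k),\qquad E=\sum_lE_l,\qquad E^s=1-E .
\]
For small $k_0$ and $|k-q_l|\le4k_0$ we have $|z_l(k)|\le e^{-c(k-q_l)^2}$ and $|z_l'(k)|\le C|k-q_l|$. If $\omega$ is smooth and supported there, (\ref{CB}) shows that the multiplier $z_l(k)^j\omega(k)$ has norm $O(1)$. If also $\omega(q_l)=0$, its norm is $O(j^{-1/2})$.

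On compact sets of $k$, the matrix $M(k)^jE^s(k)$ and its derivative decay exponentially in $j$, by (H2) and the resolvent integral. Large $k$ are covered by (H3). Hence
\begin{equation}\label{lin}
\|M^j\|\le C,\qquad\|M^jE^s\|\le Ce^{-cj},\qquad\|\Delta M^j\|\le Cj^{-1/2}.
\end{equation}
To prove (\ref{dec}), write $\Pi_l(k)=[\Pi_l(k)-\Pi_l(q_l)]+u_l(0)v_l(0)$ in $M^JE_l$. The bracket contributes $O(J^{-1/2})\|V\|$. The other term contributes at most $C\eps^\beta|\cP_jV|_0$, because $v_l(jp)=z_l^{-j}v_l(0)$.

\paragraph{Verification of (H3)}
Suppose that $L$ has order $m$ and that the eigenvalues of its principal symbol have negative real parts for real $k\ne0$. Then $|U(k;t,t')|\le Ce^{-c|k|^m(t-t')}$ for $0\le t-t'\le p$ \cite[ch.~9]{Fr}. For large $|k|$ this extends to all $t\ge t'$ by periodicity. Duhamel's formula gives the same bound for $\pr_kU$ with a smaller $c$, and (\ref{CB}) yields (H3).

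For the Maxwell--Bloch equations take $m=0$. In the notation of \cite{Just}, the eigenvalues for large $k$ are $-\sigma\pm i(\Omega_0-ak^2)+O(k^{-2})$, $-1+O(k^{-2})$ and $-b$. In the complex field variables they belong to $2\times2$ blocks and a scalar, whose eigenprojections are bounded together with their derivatives. On the $n$th band, $e^{-iak^2t}$ differs from $e^{-ia(k-n)^2t}$ by a phase and a translation. So (\ref{CB}) loses only a power of $t$, which the damping absorbs.

\section{The Period Map}\label{aC}
Let $\mathcal X_\mu$ be the space of functions on $\mathbb R\times[0,p]$ with norm $\sum_n\langle n\rangle^\mu\sup_t\|\square_n\Phi\|_{L^\infty}$. It contains the continuous functions which are bounded in $C_b^{\mu+2}$ uniformly in $t$. The space $\mathcal X_0$ is an algebra, because a product of two bands meets at most five bands. By (H3), the linear flow maps initial data into $\mathcal X_m$, and Duhamel's integral maps $\mathcal X_0$ into $\mathcal X_m$.

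By the implicit function theorem, (\ref{eq}) with an additional forcing in $\mathcal X_0$ has a unique small solution in $\mathcal X_m$. It depends holomorphically on $\eps^2$, the initial value and the forcing. In particular it is Lipschitz in the last two, uniformly on $[0,p]$. The map $S$ commutes with translations, and
\[
S(\Phi)=M\Phi+B(\Phi,\Phi)+O(\eps^2\|\Phi\|+\|\Phi\|^3).
\]
By Duhamel's formula, $B$ is a symmetric bilinear multiplier with a smooth symbol $B(k',k'')$.

\paragraph{Proof of Lemma 2(a)}
We write $C'$ for constants which depend on $R'$, and put $y=\max_{j\le J}\|\Phi_j-\Phi_j'\|$. It suffices to show
\begin{equation}\label{y}
y\le C(\|\Phi_0-\Phi_0'\|+J\xi)+C'(\eps+J\eps^2)\,y
\end{equation}
and to take $T'$ small. For $\beta=2$ the Lipschitz constant of $S-M$ is $C'\eps^2$, and (\ref{y}) follows from $\|M^j\|\le C$.

For $\beta=1$, let $Q$ be the quadratic map with symbol
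\[
\sum_{l,l',l''}\frac{E_l(k'+k'')\,B(k',k'')[E_{l'}(k')\,\cdot\,,E_{l''}(k'')\,\cdot\,]}{z_{l'}(k')z_{l''}(k'')-z_l(k'+k'')} .
\]
Only terms with $q_l=q_{l'}+q_{l''}$ contribute. Their denominators do not vanish for small $k_0$, since $g_{l'}g_{l''}\ne g_l$. The symbol is smooth with compact support, so $Q$ is bounded. By construction $Q(M\Phi)-MQ(\Phi)=EB(E\Phi,E\Phi)$. Therefore
\begin{equation}\label{nf}
S(\Phi)-Q(S(\Phi))=M(\Phi-Q(\Phi))+E^sB(\Phi,\Phi)+EB(E^s\Phi,(1+E)\Phi)+\mathcal R(\Phi),
\end{equation}
where $\mathcal R$ is holomorphic and $O(\eps^2\|\Phi\|+\|\Phi\|^3)$. Its Lipschitz constant is $C'\eps^2$.

The discrete Duhamel formula for $S$ and (\ref{lin}) give
\[
\|E^s(\Phi_j-\Phi_j')\|\le(Ce^{-cj}+C'\eps)y+C\xi,\qquad\|E^s\Phi_j\|\le C'(\eps e^{-cj}+\eps^2).
\]
Now subtract (\ref{nf}) for the two sequences and apply Duhamel's formula again. The terms $Q$ and $E^sB$ contribute at most $C'\eps y$, the latter by the exponential decay in (\ref{lin}). The term $EB$ contributes at most $C'(\eps+J\eps^2)y+C'\eps J\xi$, by the last display. The term $\mathcal R$ contributes $C'J\eps^2y$, and the defects contribute $CJ\xi$. This proves (\ref{y}).

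\paragraph{Proof of Lemma 2(b)}
A bilinear map which commutes with translations obeys
\[
\Delta^nB(\Phi,\Phi')=\sum_{n'}\binom n{n'}B\big(\Delta^{n'}\Phi,(1+\Delta)^{n'}\Delta^{n-n'}\Phi'\big),
\]
and $1+\Delta$ is an isometry. The analogous rule holds for more arguments. So every multilinear bound, and hence every bound above for $S$, $Q$ and $\mathcal R$, also holds in the norms $\|\cdot\|_{(j)}$.

Next, $\|\Delta^nM^j\|\le(C\sqrt{n/j})^n$ for $n,j\ge1$. For $n\le j$ this follows from (\ref{lin}) by splitting $M^j$ into $n$ factors, and for $n>j$ it follows from $\|\Delta\|\le2$. Thus $\sum_n(\eps j)^n\|\Delta^nM^j\|/n!\le C$ if $\eps^2j\le1$. The binomial theorem now gives
\begin{gather*}
\|M^j\Phi\|_{(j'+j)}\le C\|\Phi\|_{(j')},\qquad\|M^jE^s\Phi\|_{(j'+j)}\le Ce^{-(c-2\eps)j}\|\Phi\|_{(j')},\\
\|\Phi\|_{(j+1)}\le e^{2\eps}\|\Phi\|_{(j)} .
\end{gather*}
The proof of (a), with $\Phi'=0$ and $\xi=0$, therefore yields (\ref{y}) for $y=\max_{j\le J}\|\Phi_j\|_{(j)}$, provided that $y=O(\eps^\beta)$.

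This condition follows by induction on $J$. If the claim holds up to $J-1$, one further step gives $y\le CC_1R'\eps^\beta$. Then (\ref{y}), with $T'$ chosen for this larger radius, improves the bound to $C_1\|\Phi_0\|$.

\section{A Solvable Example}\label{aD}
Consider two complex fields with
\[
\pr_tu=(\pr_x-i)^2u-\eps^2u+2|u|^2u,\qquad\pr_tw=(\pr_x-4i)^2w+\eps^2w+u^3 .
\]
As a real parabolic system, this satisfies (H1)--(H4) with critical pairs $(\pm1,1)$ and $(\pm4,1)$, so $\tau=0$ and $\beta=1$. Let $A_1$ and $A_2$ be the amplitudes of $e^{ix}$ in $u$ and of $e^{4ix}$ in $w$. The recursion gives $F_n=0$ for $n\ge1$, and
\[
\pr_TA_1=\pr_X^2A_1-A_1+2|A_1|^2A_1,\qquad\pr_TA_2=\pr_X^2A_2+A_2 .
\]
The amplitude $a=(\sech X,0)$ is analytic and stationary.

The only corrections to $\Psi_0(a)$ lie in the harmonic $e^{3ix}$ of $w$. There the growth rate at the slow wavenumber $K$ is $\lambda=\eps^2-(1-\eps K)^2$. With $b=\sech^3X$ one finds $\Psi_{n+2}(a)=e^{3ix}c_n(-i\pr_X)b$, where
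\[
\sum_n\eps^nc_n(K)=-\frac1\lambda,\qquad c_n(K)=\frac{(K+1)^{n+1}-(K-1)^{n+1}}2,\qquad\hat b(K)=\frac\pi2(1+K^2)\sech\frac{\pi K}2 .
\]
For even $n$ we have $c_n\ge K^n$. Hence the modulus of $\Psi_{n+2}(a)$ at $X=0$ is at least $\frac12(2/\pi)^{n+1}n!$. The series diverges for every $\eps$, and the factorial in (i) is attained.

Now let $N$ be arbitrary, and start the exact solution at $\Theta_0(a)$. The approximation is constant in time, and so is the exact $u$. The equation for $w$ is linear, and $w(t)-w(0)=\eps^3e^{3ix}V(\eps x,t)$ with
\[
\hat V(K,t)=(e^{\lambda t}-1)\Big(\frac1\lambda+\sum_{n\le N-2}\eps^nc_n(K)\Big)\hat b(K).
\]
On $|K-1/\eps|\le1/2$ we have $3\eps^2/4\le\lambda\le\eps^2$ and $c_n\ge0$. Integrate $\hat V$ against a fixed nonnegative bump function shifted to this interval. Since the result is at most $C\sup|V|$, we obtain
\[
\sup_x|w(t)-w(0)|\ge c\,\eps^{-1}e^{-\pi/(2\eps)}\big(e^{3\eps^2t/4}-1\big),
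\]
with $c$ independent of $N$. At $t=\eps^{-2}$ the error exceeds $e^{-\pi/(2\eps)}$. By $t=(2\pi/3)\eps^{-3}$ it exceeds the size of the pattern, although $A$ has not moved. So both the error and the time scale in (iii) are optimal up to constants.

The divergence and the lower bound on the error also occur with a single critical mode. Replace the second equation by $\pr_tw=(\pr_x-3i)^2w-w+u^3$. Then $\lambda=-1-\eps^2K^2$, $c_{2n}=(-K^2)^n$ and $c_{2n+1}=0$, so the terms again grow factorially. On $1/\eps\le K\le1/\eps+1$, the middle factor of $\hat V$ has a fixed sign and modulus at least $1/5$, for every $N$. The error is therefore at least $c\,\eps e^{-\pi/(2\eps)}$ for $t\ge1$.

\end{document}
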